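\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\DeclareMathAlphabet{\mathbbb}{U}{bbold}{m}{n}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{cond}[defi]{Condition}
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand\Prism{\mathbbb{\Delta}}
\newcommand\bC{\mathbf{C}}
\newcommand\bk{\mathbf{k}}
\newcommand\Z{\mathbb{Z}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fU{\mathfrak{U}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fj{\mathfrak{j}}
\newcommand\fa{\mathfrak{a}}
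\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\Ainf{A_{\mathrm{inf}}}
\newcommand\ctimes{\mathbin{\widehat{\otimes}}}
\newcommand\cOm{\widehat\Omega}
\newcommand\cL{\widehat{\mathbb{L}}}
\newcommand\ip{[\tfrac1p]}
\newcommand\pd{\mathrm{pd}}
\newcommand\dif{\mathrm{d}}
\newcommand\ov{\overline}
\newcommand\heading[1]{\medskip\noindent\textsc{#1: }}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\MIC}{MIC}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{Hodge--Tate prismatic crystals of arbitrary algebras\\ and sharp non-abelian $p$-adic Hodge theory\\ of singular models}
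\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(A,I)$ be a bounded prism. Qu and Yu classified the Hodge--Tate crystals of a quasi-l.c.i.\ algebra over $A/I$ by topologically nilpotent connections on a prismatic envelope. We extend this classification to every $p$-complete algebra, using a canonical tower of envelopes. We then find the sharp form of its applications. Consider a syntomic formal scheme over $\cO_{\bC}$ with smooth generic fibre, whose special fibre is singular in codimension $c$. Restriction from rational Hodge--Tate crystals to $v$-vector bundles preserves cohomology in degrees less than $c$, and this range is optimal. It is an equivalence onto the small $v$-vector bundles, on all open subsets, if and only if the special fibre is normal. We determine its essential image whenever the special fibre is reduced, and the optimal smallness constant in the semistable case. Finally, we show that every rational Hodge--Tate crystal of a geometric valuation ring is $a$-small for some $|a|<1$. This proves a conjecture of Qu and Yu.
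\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and overview}

Fix a prime $p$. Given a bounded prism $(A,I)$ and a $p$-adic formal scheme $\fX$ over $\ov A=A/I$, a \emph{rational Hodge--Tate crystal} is a crystal of finite projective $\ov\cO\ip$-modules on the prismatic site $(\fX/A)_\Prism$ of \cite{BS}. Suppose that $A=\Ainf$ is the perfect prism of a complete algebraically closed field $\bC/\mathbb Q_p$, and let $X$ be the generic fibre of $\fX$. Evaluation on perfect prisms gives a functor
\[
\Res_{\fX}:\Vect\bigl((\fX/\Ainf)_\Prism,\ov\cO\ip\bigr)\longrightarrow \Vect(X_v).
\]
The prismatic approach to Faltings' $p$-adic Simpson correspondence \cite{Fa} thus raises two problems.
\begin{enumerate}
\item Describe the crystals by connections or Higgs fields.
\item Decide whether $\Res_\fX$ is fully faithful, and find its essential image.
\end{enumerate}

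Both are solved for smooth $\fX$. Tian \cite{Ti} described the crystals locally by Higgs bundles. By Min--Wang \cite{MW} and Ansch\"utz--Heuer--Le Bras \cite{AHLB1,AHLB2}, the functor $\Res_\fX$ preserves cohomology and is an equivalence onto the Hitchin-small $v$-vector bundles.

For singular $\fX$, the first problem was studied by Ogus \cite{Og} and Tsuji \cite{Ts} over special prisms. Qu and Yu \cite[Theorem 1.12]{QY} solved it for quasi-l.c.i.\ algebras over any bounded prism. They applied this to the second problem for `pre-smooth' algebras and for geometric valuation rings \cite[Theorems 1.5 and 1.8]{QY}. In both cases they obtain full faithfulness on a subcategory cut out by an additional smallness condition.

In this paper we remove the quasi-l.c.i.\ hypothesis from their classification and the additional smallness condition from both applications. We also determine how far the smooth theory extends to syntomic models.

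\subsection{Main results}

\heading{Crystals of geometric valuation rings}
Write $O=\cO_\bC$. Following \cite{QY}, a \emph{geometric valuation ring} is a $p$-complete valuation ring $\cK^+$ of characteristic $0$ over $O$ such that $\cL_{\cK^+/O}\ip$ has finite dimension over $\cK=\cK^+\ip$. Qu and Yu define $a$-small crystals \cite[Definition 6.10]{QY}. They conjecture that a crystal pulled back to $\cK^+$ from a topologically finitely generated $O$-algebra is $a$-small for some $|a|<1$ \cite[Conjecture 1.6]{QY}. It turns out that the origin of the crystal is irrelevant.

\begin{theo}[Section \ref{ss:val}]\label{t:val}
Every rational Hodge--Tate crystal on $(\cK^+/\Ainf)_\Prism$ is $a$-small for some $a\in\bC^\times$ with $|a|<1$. Consequently $\Res_{\Spf\cK^+}$ is fully faithful on all crystals. Its essential image consists of the generalized representations of $\mathrm{Gal}_\cK$ on which the Sen action of $a^{-1}(\zeta_p-1)^{-1}\cOm_{\cK^+/O}^\vee(1)$ is topologically nilpotent for some such $a$.
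\end{theo}

\heading{Non-abelian Hodge theory of syntomic formal schemes}
Let $\fX$ be a $p$-completely syntomic formal scheme over $O$ with smooth generic fibre $X$. Let $c\in\{0,1,\dots,\infty\}$ be the codimension, in the special fibre, of the singular locus of the special fibre. By Serre's criteria, the special fibre is reduced if and only if $c\ge1$, and normal if and only if $c\ge2$.

For a $v$-vector bundle $\cV$ on $X$ and a vector field $w$, let $\theta(w)\in\End(\cV)$ be $(\zeta_p-1)^{-1}$ times the geometric Sen action of $w$.

\begin{defi}
Let $0\neq a\in O$. The bundle $\cV$ is \emph{$a$-small} if $a^{-1}\theta(w)$ is topologically nilpotent for every section $w$ of $\mathcal Hom(\cOm_{\fX/O},\cO_\fX)$ over an affine open. It is \emph{small} if it is $1$-small.
\end{defi}

We also need a finer local condition. Choose generators $\omega_1,\dots,\omega_n$ of $\cOm_{\fX/O}$. We call $\cV$ \emph{solvable} if the system
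\[
\sum_{i=1}^n\omega_i(w)\frac{\partial\phi}{\partial h_i}=\theta(w)\phi\qquad\text{for all vector fields }w
\]
has a solution $\phi=\sum_\alpha\phi_\alpha h^\alpha/\alpha!$ with $\phi_\alpha\to0$ and with any prescribed value $\phi(0)$. See Definition \ref{d:solv} for details. This condition involves only the Sen operator.

\begin{theo}[Section \ref{ss:global}]\label{t:main}
Let $\fX$ and $c$ be as above.
\begin{enumerate}
\item For every rational Hodge--Tate crystal $\cE$, the bundle $\Res_\fX\cE$ is small, and the natural map
\[
H^i\bigl((\fX/\Ainf)_\Prism,\cE\bigr)\longrightarrow H^i(X_v,\Res_\fX\cE)
\]
is bijective for $i<c$ and injective for $i=c$.
\item If $c\ge1$, then $\Res_\fX$ is an equivalence from all rational Hodge--Tate crystals onto the solvable $v$-vector bundles.
\item If $c\ge2$, then $\Res_\fX$ is an equivalence onto the small $v$-vector bundles.
\item If $c<\infty$, there are an affine open $\fU\subseteq\fX$ and a crystal on $\fU$ for which the map in (1) is not surjective in degree $c$. If $c=1$, some small $v$-vector bundle is not in the essential image of $\Res_\fU$.
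\end{enumerate}
\end{theo}

\begin{cor}\label{c:main}
The functor $\Res_\fU$ is an equivalence onto the small $v$-vector bundles for every open $\fU\subseteq\fX$ if and only if the special fibre of $\fX$ is normal. It preserves the cohomology of all crystals for every $\fU$ if and only if $\fX$ is smooth.
\end{cor}

The l.c.i.\ pre-smooth algebras treated in \cite[Theorem 1.8]{QY} have $c\ge1$. Indeed, their module of differentials is flat over $O$, so the Jacobian matrix has full rank at the generic points of the special fibre. That theorem provides some $|a|<1$ and some subcategory on which $\Res$ is fully faithful and reaches all $a$-small bundles. By Theorem \ref{t:main}, the subcategory can always be taken to be the whole category, and one can take $a=1$ when the special fibre is normal. For semistable models we find the best constant.

\begin{theo}[Section \ref{ss:sst}]\label{t:sst}
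Let $\fX$ be affine and \'etale over $\Spf O\langle y_0,\dots,y_d\rangle/(y_0\cdots y_q-\varpi)$, where $0<|\varpi|<1$, and suppose that $\fX$ is not smooth. For $0\ne a\in O$, the essential image of $\Res_\fX$ contains all $a$-small bundles if and only if $|a|\le|\varpi|$.
\end{theo}

The idea behind these results is that the prismatic envelope is a family of polydiscs over $X$. Whether a power series converges on these polydiscs can be tested over the smooth locus of $\fX$, by the maximum principle. A depth argument extends this observation to cohomology. For (3) one has to glue convergent solutions across a subset of codimension two. The obstructions lie in an almost noetherian module, so they can be removed at the cost of an arbitrarily small loss in the radius.

\heading{De Rham realization for arbitrary algebras}
Now let $(A,I)$ be any bounded prism.

\begin{cond}\label{c:setup}
The bounded prism $S$ is $(p,I)$-completely flat over $A$, and $\cL_{S/A}$ is completely flat over $S$. The $\ov S$-algebra $R_0$ is $p$-complete with bounded $p^\infty$-torsion, and $\cL_{R_0/\ov S}[-1]$ is $p$-completely flat over $R_0$. The ring $R$ is an arbitrary quotient of $R_0$.
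\end{cond}

The case $R=R_0$ is the setting of \cite[Theorem 1.12]{QY}. In our generality every $p$-complete $\ov A$-algebra $R$ occurs: take a completed polynomial ring $S$ surjecting onto $R$, and $R_0=\ov S$. Call a prism $E$ \emph{$N$-bounded} if $\ov E[p^\infty]=\ov E[p^N]$.

\begin{theo}[Section \ref{ss:dR}]\label{t:dR}
Assume Condition \ref{c:setup}. For each $N\ge0$ there is an initial $N$-bounded object $D_N$ of $(R/S)_\Prism$. The rings $\ov D_N$ carry compatible integrable $R$-linear derivations
\[
\dif:\ov D_N\to\ov D_N\ctimes_{\ov S}\cOm_{\ov S/\ov A}\{-1\},
\]
and there are symmetric monoidal equivalences
\begin{align*}
\Vect\bigl((R/A)_\Prism,\ov\cO\bigr)&\cong\varprojlim_N\MIC^{\mathrm{tn}}(\ov D_N,\dif),\\
\Vect\bigl((R/A)_\Prism,\ov\cO\ip\bigr)&\cong\varprojlim_N\MIC^{\mathrm{tn}}(\ov D_N\ip,\dif).
\end{align*}
If $\cE$ corresponds to $(M_N,\nabla)_N$, then $R\Gamma((R/A)_\Prism,\cE)\cong R\varprojlim_N\DR(M_N,\nabla)$.
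\end{theo}

Here $\MIC^{\mathrm{tn}}$ denotes finite projective modules with a topologically nilpotent integrable connection. If $R=R_0$, then $D_N=\Prism_{R/S}$ for large $N$, and we recover the equivalences and the cohomological comparison of Qu and Yu. In general the tower is not eventually constant (Example \ref{e:tower}).

\begin{rmk}[Links with previous results]
Theorem \ref{t:dR} builds on the theory of stratifications in \cite{QY}. The tower $(D_N)$ replaces the bounded prismatic envelope of \cite{Ts} when that envelope does not exist. The description of the envelope by Witt vectors comes from Bhatt--Lurie \cite{BL1,BL2}. The expansion of analytic vectors around approximate periods is a method of Berger--Colmez \cite{BC}, Pan \cite{Pan} and Rodr\'iguez Camargo \cite{RC}. Lemma \ref{l:glue} is modelled on the Mittag-Leffler arguments of Grothendieck's formal Lefschetz theory. For semistable models there is also a logarithmic small correspondence \cite{Fa,SW}. We use no log structures, and Theorem \ref{t:sst} measures what is lost without them. We do not study $\Res_\fX$ for finite type models that are not syntomic.
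\end{rmk}

\section*{Notations and conventions}

\begin{itemize}
\item $\fm$ is the maximal ideal of $O$, $\bk=O/\fm$, and $R_\bk=R/\fm R$.
\item We fix $\epsilon=(1,\zeta_p,\dots)$, and put $\xi=([\epsilon]-1)/([\epsilon]^{1/p}-1)$ and $\pi=\zeta_p-1$. Over $\Ainf$, Tate twists are trivialized by $\epsilon$ and Breuil--Kisin twists by $\xi$. We have $\pi^{k}/(k+1)!\in O$, and $|k!/\pi^k|$ grows at most polynomially in $k$.
\item $h^{[\alpha]}=h^\alpha/\alpha!$. For a $p$-complete or Banach module $W$, we write $W\langle h\rangle_\pd$ for the module of series $\sum w_\alpha h^{[\alpha]}$ with $w_\alpha\to0$.
\item A Banach module $W$ over a Banach algebra $B$ is \emph{projective} if it is a direct summand of a completed direct sum of copies of $B$. Then $W\ctimes_B-$ preserves exact sequences of Banach modules, by the open mapping theorem.
\item Prismatic sites are regarded as categories of rings, and $\sqcup$ denotes the coproduct.
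\end{itemize}

\section{De Rham realization of Hodge--Tate crystals of arbitrary algebras}

Assume Condition \ref{c:setup}. Put $D=\Prism_{R_0/S}$ and $\Omega=R_0\ctimes_{\ov S}\cOm_{\ov S/\ov A}\{-1\}$.

\subsection{Stratifications and connections}

We use the following results of Qu and Yu.

\begin{theo}[\cite{QY}]\label{t:QY}\mbox{}
\begin{enumerate}
\item \textup{(Corollary 3.36, Propositions 3.39 and 4.39.)} The prism $D$ is initial in $(R_0/S)_\Prism$. For every $E\in(R_0/A)_\Prism$, the coproduct $E\sqcup D$ exists and is completely faithfully flat over $E$. The \v Cech nerve $D(\bullet)$ satisfies $\ov{D(n)}\cong\ov D\ctimes_{R_0}\widehat\Gamma^*(\Omega^{\oplus n})$, and this yields a derivation $\dif:\ov D\to\ov D\ctimes\Omega$.
\item \textup{(Proposition 3.21, Theorems 4.20 and 4.23.)} Let $M$ be any $p$-complete $\ov D$-module with bounded $p^\infty$-torsion, or any Banach $\ov D\ip$-module. Stratifications on $M$ over $\ov{D(\bullet)}$ correspond functorially to topologically nilpotent integrable $\dif$-connections $\nabla$. The stratification is $m\mapsto\sum_k\nabla^k(m)$, where
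\[
\nabla^k:M\to M\ctimes\widehat\Gamma^k(\Omega)\subseteq M\ctimes\Omega^{\ctimes k}
\]
is the $k$-fold iterate of $\nabla$. Topological nilpotence means that $\nabla^k(m)\to0$ for all $m$. The associated cosimplicial module is naturally quasi-isomorphic to $\DR(M,\nabla)$.
\item \textup{(Theorem 3.23.)} Finite projective modules satisfy effective and cohomological descent along $p$-completely faithfully flat maps of $p$-complete rings with bounded $p^\infty$-torsion, both before and after inverting $p$.
\end{enumerate}
\end{theo}

\subsection{Envelopes with a prescribed torsion bound}

Let $\cC_N\subseteq(R/A)_\Prism$ be the full subcategory of $N$-bounded prisms. As $R_0\to R$ is surjective, $\cC_N$ is also a full subcategory of $(R_0/A)_\Prism$. If $E\in\cC_N$ and $E\to E'$ is completely flat, then $E'\in\cC_N$, because $\ov{E'}[p^k]=\ov{E'}\otimes_{\ov E}\ov E[p^k]$ \cite[Proposition 3.11]{QY}.

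\begin{prop}\label{p:env}
There is a map $D\to D_N$ which is initial among maps from $D$ to objects of $\cC_N$. For $E\in\cC_N$, the prism $E\sqcup D$ is the coproduct of $E$ and $D_N$ in $\cC_N$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the category of objects of $\cC_N$ under $D$. Its objects are the derived $(p,I)$-complete, $I$-torsion-free, $N$-bounded $\delta$-algebras $E$ over $D$ such that $\ker(R_0\to R)$ maps to zero in $\ov E$. Reduction modulo the invertible ideal $I$ commutes with products, so $\mathcal P$ has products.

Suppose that $E\in\mathcal P$, and that $E'\subseteq E$ is a derived complete $\delta$-subalgebra over $D$ with $E/E'$ $I$-torsion-free. Then $\ov{E'}\to\ov E$ is injective, so $E'\in\mathcal P$. This applies to the equalizer of two maps $E\rightrightarrows E''$ in $\mathcal P$, since their difference embeds $E/E'$ in $E''$. Hence $\mathcal P$ has all small limits.

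Next, $E$ is classically complete \cite[Lemma 3.7]{BS}. Let $E'$ be the smallest closed $\delta$-subalgebra over $D$ that contains every $x\in E$ with $Ix\subseteq E'$. It is derived complete, being the kernel of $E\to\varprojlim_k E/(E'+(p,I)^kE)$, so it lies in $\mathcal P$. One reaches $E'$ in $\omega_1$ steps by alternately dividing by $I$, generating a $\delta$-algebra, and adding limits of sequences. Its cardinality is therefore at most $|D|^{\aleph_0}$. Thus $\mathcal P$ has a weakly initial set of objects, and Freyd's initial object theorem gives $D_N$.

Finally, $E\sqcup D$ lies in $\cC_N$ by flatness, and $D$ and $D_N$ have the same maps to objects of $\cC_N$. This gives the second assertion.
\end{proof}

\begin{ex}\label{e:tower}
Take $A=\Ainf$ and $S=A\langle x_1,x_2,\dots\rangle$ with $\delta(x_k)=0$. Let $R=\ov S/(p^kx_k:k\ge1)$. The bounded prism $E_k=A[x]/(x^2,[p^\flat]^kx)$, with $\delta(x)=0$, becomes an object of $(R/S)_\Prism$ by sending $x_k$ to $x$ and the other variables to $0$. We have $p^Nx_k=0$ in $\ov D_N$, whereas $p^Nx\ne0$ in $\ov E_k$ for $k>N$. So the tower is not eventually constant.
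\end{ex}

\subsection{De Rham realization}\label{ss:dR}

\begin{proof}[Proof of Theorem \ref{t:dR}]
By Proposition \ref{p:env} and Theorem \ref{t:QY}(1), $D_N$ has the stated universal property and covers the final object of the flat topos of $\cC_N$. Its \v Cech nerve is
\[
D_N(n)=D_N\sqcup D^{\sqcup n}=D_N\ctimes_DD(n),
\]
where $D\to D(n)$ may be any of the $n+1$ vertex maps. Hence $\ov{D_N(\bullet)}$ is a stratification on the $\ov D$-module $\ov D_N$, which has bounded torsion. Theorem \ref{t:QY}(2) gives a connection $\dif$ on $\ov D_N$. It is a derivation because the stratification is multiplicative. It is $R$-linear because it is $R_0$-linear.

By Theorem \ref{t:QY}(3), a crystal $\cE$ on $\cC_N$ is the same as a finite projective module $M$ over $\ov D_N$, or over $\ov D_N\ip$, with a stratification over $\ov{D_N(\bullet)}$. By the displayed formula, the latter is a stratification over $\ov{D(\bullet)}$ that is semilinear for the stratification of $\ov D_N$. In terms of the associated connection, semilinearity reads
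\[
\nabla^k(am)=\sum_{i+j=k}\dif^i(a)\nabla^j(m)\qquad(a\in\ov D_N,\ m\in M,\ k\ge0).
\]
For $k=1$ this is the Leibniz rule. Conversely, iterating the Leibniz rule gives the identity for every $k$ in $M\ctimes\Omega^{\ctimes k}$, where the product of divided powers is the shuffle product. Thus crystals on $\cC_N$ form the category $\MIC^{\mathrm{tn}}(\ov D_N,\dif)$, or its rational version. Taking linear terms shows that tensor products correspond. Moreover
\[
R\Gamma(\cC_N,\cE)\cong\mathrm{Tot}\,\cE(D_N(\bullet))\cong\DR(M,\nabla).
\]
All of this is natural in $N$.

The category $(R/A)_\Prism$ is the increasing union of the $\cC_N$. So a crystal on it is a compatible system of crystals on the $\cC_N$. By cohomological descent, the cohomology of a crystal on any of these sites is the derived limit of its values. Therefore $R\Gamma((R/A)_\Prism,\cE)=R\varprojlim_NR\Gamma(\cC_N,\cE)$.
\end{proof}

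\section{Charts, perfectoid towers and Sen theory}

From now on $A=\Ainf$, and `crystal' means rational Hodge--Tate crystal.

\subsection{Charts and their envelopes}

\begin{defi}
A \emph{chart} is a presentation $R=\ov P/(f_1,\dots,f_r)$ in which $\ov P$ is $p$-completely \'etale over $O\langle x_1^{\pm1},\dots,x_n^{\pm1}\rangle$, the sequence $f_1,\dots,f_r$ is regular on $\ov P_\bk$, and $B=R\ip$ is smooth over $\bC$.
\end{defi}

For $\fX$ as in Theorem \ref{t:main}, the affine opens that admit a chart form a basis. In this section and the next we fix a chart, put $\fX=\Spf R$, and use $X$ and $c$ as in the introduction. We will use the fibrewise criterion of flatness in the following form: if $g_1,\dots,g_l\in R$ is a regular sequence on $R_\bk$, then it is regular on $R$, and $R/(g_1,\dots,g_l)$ is $p$-torsion-free.

Let $J=(x_i\,\partial f_j/\partial x_i):R^n\to R^r$, and let $\fj$ be the ideal of its $r\times r$ minors. The forms $\dif\log x_i$ identify $T_R=\Hom_R(\cOm_{R/O},R)$ with $\ker J$. Put $T_B=T_R\ip$. Since $X$ is smooth, we can fix
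\[
s:B^r\to B^n\quad\text{with }Js=1,
\]
with columns $s_1,\dots,s_r$. For each $g\in\fj$ there is also $s^g:R^r\to R^n$ with $Js^g=g$. The ring $R_\bk$ is Cohen--Macaulay and $\fj$ cuts out its singular locus. So if $c<\infty$, then $\fj$ contains a sequence $g_1,\dots,g_c$ that is regular on $R_\bk$.

Let $P$ be the \'etale lift of $\ov P$ over $A\langle x^{\pm1}\rangle$, with $\delta(x_i)=0$, and lift each $f_j$ to $\tilde f_j\in P$. Put $D=\Prism_{R/P}$ and $\cD=\ov D\ip$. By \cite[Proposition 3.13]{BS}, $D$ is the completion of $P\{t_1,\dots,t_r\}/(\xi t_j-\tilde f_j)_\delta$. By the Hodge--Tate filtration, $\ov D$ is the $p$-completion of a free $R$-module.

We have $\ov{D(1)}=\ov D\langle h_1,\dots,h_n\rangle_\pd$, where the second copy of $x_i$ is $x_i(1+\xi h_i)$. So a crystal $\cE$ is a finite projective $\cD$-module $M=\cE(D)$ with commuting $B$-linear operators $\nabla_1,\dots,\nabla_n$ that satisfy the Leibniz rule and $\nabla^\alpha m\to0$. On $\cD$ itself, expanding $\tilde f_j/\xi$ to first order gives $\nabla_it_j=J_{ji}$. We write
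\[
\nabla_w=\sum_i w_i\nabla_i\quad(w\in B^n),\qquad \nabla_s^\beta=\prod_j\nabla_{s_j}^{\beta_j}\quad(\beta\in\mathbb N^r).
\]

\begin{lemma}\label{l:disc}
Let $R'$ be a $p$-complete $p$-torsion-free $R$-algebra, and let $\sigma:\ov D\to R'$ be a map of $R$-algebras. Then $R'\ctimes_R\ov D=R'\langle u_1,\dots,u_r\rangle_\pd$, where $u_j=t_j-\sigma(t_j)$. After inverting $p$, the operator $\nabla_{s_j}$ acts as $\partial/\partial u_j$, and $a\in\cD$ has image $\sum_\beta\sigma(\nabla_s^\beta a)u^{[\beta]}$.
\end{lemma}

\begin{proof}
Let $R''$ be a $p$-nilpotent $R$-algebra. The Witt vector functor is right adjoint to the forgetful functor on $\delta$-rings. So $R$-algebra maps $\ov D\to R''$ correspond to solutions $\mathbf t\in W(R'')^r$ of $\xi\mathbf t=\tilde f$.

The image of $\xi$ in $W(R'')$ is distinguished with zeroth component $0$, so it is the Verschiebung of a unit. Its annihilator is therefore the kernel of Frobenius. This kernel is $\mathbb G_a^\sharp(R'')$, compatibly with the projections to $\mathbb G_a$ \cite[\S3.4]{BL1}. Subtracting the solution given by $\sigma$ proves the first assertion. The others follow from $\nabla_{s_j}u_l=\delta_{jl}$.
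\end{proof}

The group $\Gamma=\Z_p^n$ acts on $P$ by $\gamma(x_i)=[\epsilon]^{\gamma_i}x_i$. This action is trivial modulo $\xi$, so $\Gamma$ acts on $D$ as an object of $(R/A)_\Prism$. The map $(\mathrm{id},\gamma):D(1)\to D$ sends $h_i$ to $\pi\gamma_i$ modulo $\xi$. Hence $\Gamma$ acts on $M=\cE(D)$ by
\begin{equation}\label{eq:exp}
\gamma m=\sum_\alpha(\pi\gamma)^{[\alpha]}\nabla^\alpha m.
\end{equation}

\subsection{The perfectoid tower}

Let $B_m=B[x_1^{1/p^m},\dots,x_n^{1/p^m}]$, which is finite \'etale over $B$, and let $X_m$ be the associated affinoid. The uniform completion $B_\infty$ of $\bigcup_mB_m$ is perfectoid: it defines a Zariski closed subspace $X_\infty$ of the toric tower of $\ov P\ip$ \cite[\S II.2]{Sch}. The map $X_\infty\to X$ is a $\Gamma$-torsor, and $B_\infty^\Gamma=B$. So a $v$-vector bundle $\cV$ is the same as a finite projective $B_\infty$-module $V=\cV(X_\infty)$ with a continuous semilinear action of $\Gamma$.

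The monomials $x^\mu$, for $\mu\in\Z[\frac1p]^n$, are units that realize all characters of $\Gamma$ of finite order. Decomposing into eigenvectors gives the following principle.
\begin{itemize}
\item[$(*)$] In a $B_\infty$-module with a semilinear action of $\Gamma$, a vector fixed by an open subgroup is a finite sum $\sum_\mu x^\mu v_\mu$ in which each $v_\mu$ is fixed by $\Gamma$.
\end{itemize}

Sending $x_i$ to $[x_i^\flat]$ defines an equivariant map of prisms $D\to\mathbb A_{\mathrm{inf}}(B_\infty^\circ)$, and hence a map $\iota:\cD\to B_\infty$. The bundle $\Res\cE$ corresponds to $M\otimes_\cD B_\infty$ with the diagonal action. By \eqref{eq:exp}, the vector $\tau=\iota(t)\in B_\infty^r$ satisfies
\begin{equation}\label{eq:tau}
\gamma\tau=\tau+\pi J\gamma .
\end{equation}

\begin{lemma}\label{l:proj}
The Banach $B$-module $B_\infty$ is projective. For each $m\geq0$, the map $B_m\to B_\infty$ has a continuous $B_m$-linear retraction.
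\end{lemma}

\begin{proof}
The space $X_m$ also comes from a chart, so we may take $m=0$. Let $Y$ be the rational subset $\{|f_j|\le|p^l|\text{ for all }j\}$ of the generic fibre of $\Spf\ov P$. For $x\in X$ and small $y$, \'etaleness gives a point $x\cdot(1+s(x)y)$ near $x$, at which $f=y+O(y^2)$. By Newton's method, for large $l$ this construction identifies $X\times\{|y|\le|p^l|\}$ with $Y$. This is the tubular neighbourhood of \cite{Ki}. We view $\cO(Y)$ as a $B$-algebra through the first projection. The ring of the toric tower over $Y$ is
\[
E_0=\widehat{\bigoplus}_{\mu\in(\Z[1/p]\cap[0,1))^n}\cO(Y)x^\mu .
\]
It is perfectoid, it is projective over $B$, and it has $B$ as a direct summand.

Put $E_k=E_0\otimes_BB_k$, with the spectral norm, and let $E_\infty$ be the completed union. By almost purity, $E_k\to E_{k+1}$ has an $E_k$-linear retraction $\rho_k$ of norm at most $2^{2^{-k}}$. All composites of the $\rho_k$ have norm at most $4$. Hence $E_\infty\cong E_0\oplus\widehat\bigoplus_k\ker\rho_k$. Again by almost purity, the identity of $E_k$ factors through a finite free $E_0$-module by maps of norm at most $2$. So $E_\infty$ is projective over $E_0$, and therefore over $B$.

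Restriction from the tower over $Y$ to $X_\infty$ is a map of $B$-algebras $E_0\to B_\infty$. It extends to a retraction of $B_\infty\to E_\infty$, which shows that $B_\infty$ is projective. The required retraction is $B_\infty\to E_\infty\to E_0\to B$.
\end{proof}

\begin{lemma}\label{l:identity}\mbox{}
\begin{enumerate}
\item For every Banach $B$-module $W$, the map $\cD\ctimes_BW\to B_\infty\ctimes_BW$ is injective.
\item If an ideal $\fa\subseteq\cD$ is stable under all $\nabla_i$, and $\iota(\fa)$ generates the unit ideal of $B_\infty$, then $\fa=\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel is closed and $\Gamma$-stable, so it is stable under the $\nabla_i$ by \eqref{eq:exp}. By the Taylor formula of Lemma \ref{l:disc} with $\sigma=\iota$, it maps to zero in $B_\infty\ctimes_B\cD\ctimes_BW$. Now apply a retraction $B_\infty\to B$.

(2) Suppose that $\fa\ne\cD$. Then $\fa$ is killed by a continuous homomorphism $\chi$ from $\cD$ to a complete algebraically closed field $\bC'$. By Lemma \ref{l:disc} with $\sigma=\chi$, the ideal $\fa$ maps to zero in $\bC'\ctimes_B\cD$. Extend $\chi|_B$ to a homomorphism $\chi':B_\infty\to\bC'$. Then $\chi'\circ\iota$ factors through $\bC'\ctimes_B\cD$, so $\chi'$ kills $\iota(\fa)$. This is a contradiction.
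\end{proof}

Write $R\Gamma(\Gamma,-)$ for the Koszul complex that computes the cohomology of $\Z^n\subset\Gamma$. On Banach representations it computes continuous cohomology.

\begin{lemma}\label{l:group}
Let $\cE$ be a crystal, $M=\cE(D)$ and $V=M\otimes_\cD B_\infty$. The natural map $R\Gamma((R/A)_\Prism,\cE)\to R\Gamma(X_v,\Res\cE)$ is identified with $R\Gamma(\Gamma,M)\to R\Gamma(\Gamma,V)$.
\end{lemma}

\begin{proof}
Evaluation on the equivariant map $D\to\mathbb A_{\mathrm{inf}}(B_\infty^\circ)$ gives a commutative square relating the two maps. The map $R\Gamma(X_v,\Res\cE)\to R\Gamma(\Gamma,V)$ is an isomorphism because $X_\infty$ is affinoid perfectoid.

On the prismatic side, let $\Gamma$ act on $D(k)\sqcup D$ through the last factor. Then $\cE(D(k)\sqcup D)=\cE(D(k))\langle h\rangle_\pd$, and $\gamma$ acts by $h\mapsto h+\pi\gamma$. We have
\begin{equation}\label{eq:unit}
e^{\pi z}-1\in\pi z\cdot O[[z]]^\times .
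\end{equation}
So the Koszul complex of this action is isomorphic to that of the operators $\partial/\partial h_i$, which resolves $\cE(D(k))$. Totalizing over $k$ gives $R\Gamma((R/A)_\Prism,\cE)\cong R\Gamma(\Gamma,M)$.
\end{proof}

\subsection{Sen theory}

On locally analytic vectors of a representation of $\Gamma$, let $\nabla_i$ be $\pi^{-1}$ times the action of the $i$th basis vector of $\mathrm{Lie}\,\Gamma$. This agrees with \eqref{eq:exp}. We use the following facts from \cite[Theorems 1.0.3 and 1.0.4, Corollary 1.0.6]{RC}.
\begin{itemize}
\item The Sen operator is a functorial Higgs field. On a toric tower, a $v$-vector bundle descends to a finite projective module of locally analytic vectors over a finite layer, and the Sen operator is the Lie algebra action on that module.
\item A $v$-vector bundle with zero Sen operator comes from an \'etale, and hence an analytic, vector bundle.
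\item For $w\in T_B$, the derivation $\nabla_w$ kills the sheaf of locally analytic functions on $X_\infty$.
\end{itemize}
It follows that, for a $v$-vector bundle on $X$ or on some $X_m$,
\begin{equation}\label{eq:sen}
\nabla_wv=\theta(w)v\qquad\text{for }w\in T_B\text{ and locally analytic sections }v\text{ on }X_\infty.
\end{equation}
Indeed, locally on the generic fibre, $n-r$ of the coordinates define a toric tower. The identity holds on the descended module by the first fact. Locally analytic sections are combinations of its elements with locally analytic coefficients, and the third fact applies to those coefficients.

\begin{lemma}\label{l:model}
Let $V$ correspond to a $v$-vector bundle. For large $m$ there is a $\theta$-stable finite projective $B_m$-submodule $H\subseteq V$ such that $V=H\otimes_{B_m}B_\infty$ and
\[
\gamma v=\exp\bigl(\pi\theta(\gamma-sJ\gamma)\bigr)v\qquad(\gamma\in p^m\Gamma,\ v\in H).
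\]
\end{lemma}

\begin{proof}
Note that $\gamma-sJ\gamma\in T_B$. For large $m$, the formula $v\mapsto\exp(-\pi\theta(\gamma-sJ\gamma))\gamma v$ defines a new continuous action of $p^m\Gamma$, and so a $v$-vector bundle on $X_m$. It has the same locally analytic sections as $V$. For $w\in T_B$, its operator $\nabla_w$ is the old $\nabla_w-\theta(w)=0$. Locally analytic sections generate locally, so by \eqref{eq:sen} the new bundle has zero Sen operator. Take for $H$ its module of global sections.
\end{proof}

\section{Local Simpson correspondence}

\subsection{Comparison of cohomology}

\begin{theo}\label{t:coh}
For every crystal $M$, with $V=M\otimes_\cD B_\infty$, the cone of $R\Gamma(\Gamma,M)\to R\Gamma(\Gamma,V)$ has no cohomology in degrees less than $c$.
\end{theo}

\begin{proof}
We first recall the argument for smooth $R$. By Lemma \ref{l:group}, the map is independent of the chart and is local on $\fX$. So we may assume that $r=0$. Then $\cD=B$ and $V=\widehat\bigoplus_\mu Mx^\mu$, where $\mu$ runs over $(\Z[\frac1p]\cap[0,1))^n$. If $\mu_i\ne0$, the $i$th Koszul operator on $Mx^\mu$ is $\zeta e^{\pi\nabla_i}-1$ for a $p$-power root of unity $\zeta\ne1$. By \eqref{eq:unit} this is $\zeta-1$ times a unit of $O[[\nabla_i]]$. So it has an inverse, bounded independently of $\mu$. Hence the complement of $M$ in $V$ is acyclic.

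Now let $c<\infty$. For a Banach $B$-module $W$, put
\[
Q(W)=(V\ctimes_BW)/(M\ctimes_BW).
\]
This is the cokernel of an injection, by Lemma \ref{l:identity}(1). Both $M$ and $V$ are projective Banach $B$-modules, the latter by Lemma \ref{l:proj}. So $Q$ is an exact functor. For $g\in\fj$ the chart $R\langle1/g\rangle$ is smooth, and the first paragraph gives $R\Gamma(\Gamma,Q(B\langle1/g\rangle))=0$.

Choose $g_1,\dots,g_c\in\fj$ regular on $R_\bk$. The \v Cech sequence
\[
0\to R\to\bigoplus_iR[1/g_i]\to\dots\to R[1/g_1\cdots g_c]\to H^c_{(g)}(R)\to0
\]
is exact. All its terms are $p$-torsion-free, since $H^c_{(g)}(R)=\varinjlim_kR/(g_1^k,\dots,g_c^k)$. It therefore stays exact after $p$-completion and inversion of $p$. Let $W$ be the resulting last term. Applying $Q$, we obtain
\[
R\Gamma(\Gamma,V/M)\cong R\Gamma(\Gamma,Q(W))[-c],
\]
which lies in degrees at least $c$.
\end{proof}

\subsection{The essential image}

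\begin{defi}\label{d:solv}
Let $\omega_1,\dots,\omega_l$ generate $\cOm_{R/O}$, and put $\partial_w=\sum_i\omega_i(w)\,\partial/\partial h_i$ for $w\in T_B$. Let $V$ correspond to a $v$-vector bundle. A \emph{solution} is an element $\phi\in V\langle h_1,\dots,h_l\rangle_\pd$ such that
\[
\partial_w\phi=\theta(w)\phi\qquad\text{for all }w\in T_B .
\]
We call $V$ \emph{solvable} if every $v\in V$ equals $\phi(0)$ for some solution $\phi$. On a general $\fX$, a bundle is solvable if it is solvable on the members of some covering by charts.
\end{defi}

This does not depend on the generators. Indeed, if $\omega'=G\omega$ for a matrix $G$ over $R$, and $\phi'$ is a solution for $\omega'$, then $\phi'(Gh)$ is a solution for $\omega$. Unless stated otherwise we take $\omega_i=\dif\log x_i$. A solvable bundle is small, because $\theta(w)^k\phi(0)=(\partial_w^k\phi)(0)$ tends to $0$ for $w\in T_R$.

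Let $V^\pd$ be the set of $v\in V$ for which there is $\phi\in V\langle h\rangle_\pd$ with $\gamma v=\phi(\pi\gamma)$ for all $\gamma\in\Gamma$. Such a $v$ is analytic, and $\phi=\sum_\alpha(\nabla^\alpha v)h^{[\alpha]}$. These vectors form a $B$-module stable under the $\nabla_i$. They are preserved by tensor products and by equivariant pairings. For a crystal $M$, formula \eqref{eq:exp} shows that $M\subseteq(M\otimes_\cD B_\infty)^\pd$.

\begin{prop}\label{p:gen}
The module $V$ is solvable if and only if $V^\pd$ generates $V$ over $B_\infty$. In particular, $\Res\cE$ is solvable for every crystal $\cE$.
\end{prop}

\begin{proof}
For $v\in V^\pd$, the series $\sum(\nabla^\alpha v)h^{[\alpha]}$ is a solution, by \eqref{eq:sen}. Solutions form a $B_\infty$-module. This proves the `if' part.

Conversely, let $V$ be solvable. Let $\Gamma$ act semilinearly on $V\langle h\rangle_\pd$ by
\[
(\gamma\star\phi)(h)=(\gamma\phi)(h-\pi\gamma),
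\]
where $\gamma\phi$ denotes the action on coefficients. If $\phi$ is $\star$-invariant, then $\phi(0)\in V^\pd$.

Take $H$ as in Lemma \ref{l:model}, and let $v\in H$. Choose a solution with initial value $v$, and apply a retraction $B_\infty\to B_m$ to its coefficients. We obtain a solution $\phi\in H\langle h\rangle_\pd$ with $\phi(0)=v$. Taylor's formula gives $\phi(h+w)=\exp(\theta(w))\phi(h)$ for small $w\in T_B$. Choose $\tau'\in\bigcup_kB_k^r$ close to $\tau$, and put
\[
\psi(h)=\phi\bigl(h+s(\tau-\tau')\bigr).
\]
By \eqref{eq:tau} and Lemma \ref{l:model}, for $\gamma$ close to $0$ we have
\[
(\gamma\psi)(h)=\exp\bigl(\pi\theta(\gamma-sJ\gamma)\bigr)\phi\bigl(h+s(\tau-\tau')+\pi sJ\gamma\bigr)=\psi(h+\pi\gamma).
\]
So $\psi$ is $\star$-invariant under an open subgroup. By $(*)$, the vector $\psi(0)$ lies in the $B_\infty$-span of $V^\pd$. As $\tau'$ tends to $\tau$, it tends to $v$. The span is therefore dense, and a dense submodule of a finitely generated Banach module is the whole module.
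\end{proof}

\begin{prop}\label{p:hartogs}
If $c\ge1$, then $\iota$ identifies $\cD$ with $B_\infty^\pd$. Moreover, there is a constant $C$ such that $\|a\|\le C\sup_\alpha\|\nabla^\alpha\iota(a)\|$ for all $a\in\cD$.
\end{prop}

\begin{proof}
Choose $g\in\fj$ that is not a zero divisor on $R_\bk$. Multiplication by $g$ is an isometry of $B$ for the norm defined by the lattice $R$. By Lemma \ref{l:proj}, it is also an isometry of $B_\infty$ for a suitable equivalent norm.

Let $b\in B_\infty^\pd$. The columns of $gs-s^g$ lie in $T_B$. So \eqref{eq:sen} gives $g^{|\beta|}\nabla_s^\beta b=\nabla_{s^g}^\beta b$. The right-hand side is an $R$-linear combination of the $\nabla^\alpha b$ with $|\alpha|=|\beta|$. Hence
\begin{equation}\label{eq:max}
\|\nabla_s^\beta b\|\le C'\max_{|\alpha|=|\beta|}\|\nabla^\alpha b\|,
\end{equation}
with $C'$ independent of $b$ and $\beta$. With $u=1\otimes t-\tau\otimes1$, we can therefore form
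\[
\tilde b=\sum_\beta(\nabla_s^\beta b)\,u^{[\beta]}\in B_\infty\langle u\rangle_\pd=B_\infty\ctimes_B\cD .
\]
Let $\Gamma$ act on the first tensor factor only. Then $\gamma u=u-\pi J\gamma$. On locally analytic functions we have $\nabla_\gamma=\sum_j(J\gamma)_j\nabla_{s_j}$, so
\[
\gamma(\nabla_s^\beta b)=\sum_{\beta'}(\pi J\gamma)^{[\beta']}\nabla_s^{\beta+\beta'}b .
\]
The binomial formula now shows that $\tilde b$ is invariant. Since $\cD$ is topologically free over $B=B_\infty^\Gamma$, we get $\tilde b\in\cD$. Setting $u=0$ gives $\iota(\tilde b)=b$.

Injectivity is Lemma \ref{l:identity}(1). The estimate follows from \eqref{eq:max} and Lemma \ref{l:disc}, because $\cD\to B_\infty\ctimes_B\cD$ has a continuous retraction.
\end{proof}

\begin{theo}\label{t:image}
Suppose that $c\ge1$ and that $V$ is solvable. Then $M=V^\pd$ is a crystal, and $M\otimes_\cD B_\infty\cong V$ equivariantly.
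\end{theo}

\begin{proof}
We treat the connected components of $X$ separately, so that $V$ has constant rank $e$. By Proposition \ref{p:gen}, $L=\det V$ is generated by wedge products of elements of $V^\pd$. Hence $L$ is solvable. The operator $\theta$ acts on $L$ through a $1$-form $\omega$, and on $L^{-1}$ through $-\omega$. Pairing solutions in $L$ with elements of $L^{-1}$ gives $\Phi\in B_\infty\langle h\rangle_\pd$ with $\Phi(0)=1$ and $\partial_w\Phi=\omega(w)\Phi$. The series $\Phi(-h)$ shows that $L^{-1}$ is solvable too. So $L^{-1}$ is generated by $(L^{-1})^\pd$.

Let $\fa\subseteq\cD=B_\infty^\pd$ be the ideal generated by the elements $\langle v_1\wedge\dots\wedge v_e,\ell\rangle$, where $v_i\in V^\pd$ and $\ell\in(L^{-1})^\pd$. It is stable under the $\nabla_i$, and it generates the unit ideal of $B_\infty$. By Lemma \ref{l:identity}(2), we can write $1$ as a finite sum of such elements. Cramer's rule
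\[
\langle v_1\wedge\dots\wedge v_e,\ell\rangle\,v=\sum_i\langle v_1\wedge\dots\wedge v_{i-1}\wedge v\wedge v_{i+1}\wedge\dots\wedge v_e,\ell\rangle\,v_i
\]
then gives finitely many $m_k\in V^\pd$ and $\lambda_k\in(V^\vee)^\pd$ such that $v=\sum_k\lambda_k(v)m_k$ for all $v\in V$. We have $\lambda_k(M)\subseteq\cD$. Thus $M$ and $V$ are the images of the same idempotent matrix $(\lambda_k(m_l))$, over $\cD$ and over $B_\infty$ respectively. So $M$ is finite projective and $M\otimes_\cD B_\infty=V$.

For $v\in M$, Proposition \ref{p:hartogs} and the Leibniz rule give
\[
\|\lambda_k(\nabla^\alpha v)\|_\cD\le C''\sup_{\alpha',\alpha''}\|\nabla^{\alpha+\alpha'}v\|_V\,\|\nabla^{\alpha''}\lambda_k\|_{V^\vee}\longrightarrow0\qquad(|\alpha|\to\infty).
\]
Hence the connection is topologically nilpotent for the topology of $M$. The action of $\Gamma$ on $M\subseteq V$ is \eqref{eq:exp}, by the definition of $V^\pd$.
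\end{proof}

\subsection{Normal special fibres}

We use a theorem going back to Kiehl, in the form of \cite[Lemma 2.11.2]{Za}: the ring $O\langle z_1,\dots,z_l\rangle$ is almost noetherian. Consequently, if $W$ is a subquotient of a finitely generated $R$-module and $b\in\fm$, then $bW$ lies in a finitely generated submodule of $W$.

In this subsection assume that $c\ge2$ and that $R_\bk$ is a domain. Then $R$ is a domain. Choose $g_1,g_2\in\fj$ regular on $R_\bk$. If $R$ is smooth, take $g_1=g_2=1$.

\begin{lemma}\label{l:glue}
Let $\Lambda$ be a commutative $R$-algebra which, as a module, is the kernel of a map $R^{l}\to R^{l'}$. Put $\Lambda_i=\Lambda[1/g_i]$ and $\Lambda_{12}=\Lambda[1/g_1g_2]$, without completing. Suppose given
\[
E_i\in1+y\Lambda_i\ip[[y]]\quad(i=1,2)\qquad\text{with}\qquad E_1/E_2\in\Lambda_{12}[[y]].
\]
Then for every nonzero $b\in\fm$ there are $F\in1+y\Lambda\ip[[y]]$ and $N\geq0$ such that
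\[
p^N(E_iF)(by)\in\Lambda_i[[y]]\qquad(i=1,2).
\]
\end{lemma}

\begin{proof}
Since $R=R[1/g_1]\cap R[1/g_2]$, we have $\Lambda=\Lambda_1\cap\Lambda_2$. Put
\[
\mathbb H=H^2_{(g)}(\Lambda)=\Lambda_{12}/(\Lambda_1+\Lambda_2),\qquad \Lambda'=R^l/\Lambda\subseteq R^{l'} .
\]
The module $H^2_{(g)}(R)$ is $p$-torsion-free. So $\mathbb H[p^\infty]$ lies in the image of $H^1_{(g)}(\Lambda')=H^0_{(g)}(R^{l'}/\Lambda')$. It is therefore a subquotient of a finitely generated $R$-module.

Let $L_k$ be the module of those $F\in\Lambda\ip[[y]]$ for which the coefficients of $1,y,\dots,y^{k-1}$ in $E_iF$ lie in $\Lambda_i$, for $i=1,2$. For $F\in L_k$, let $c_i\in\Lambda_i\ip$ be the coefficient of $y^k$ in $E_iF$. The hypothesis on $E_1/E_2$ gives $c_1-c_2\in\Lambda_{12}$. The class of this difference defines an $R$-linear map
\[
o_k:L_k\to\mathbb H[p^\infty].
\]
Suppose that $o_k(F)=0$, say $c_1-c_2=a_1-a_2$ with $a_i\in\Lambda_i$. Then $c_1-a_1=c_2-a_2$ lies in $\Lambda\ip$, and $F-(c_1-a_1)y^k$ lies in $L_{k+1}$.

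We have $o_{k+1}(yF)=o_k(F)$, so the images of the $o_k$ increase. Applying almost noetherianity to their union, we find $k_0$ with
\[
b\cdot o_k(L_k)\subseteq o_{k_0}(L_{k_0})\qquad\text{for all }k.
\]
Let $k>k_0$ and $F\in L_k$. There is $G\in L_{k_0}$ with $o_k(bF-y^{k-k_0}G)=0$. So there is $F'\in L_{k+1}$ with $F'\equiv bF\pmod{y^{k-k_0}}$.

Choose $N$ with $p^N\in L_{k_0+1}$. Starting from $G_0=p^N$, we obtain $G_j\in b^{-j}L_{k_0+1+j}$ with $G_{j+1}\equiv G_j\pmod{y^{j+1}}$. Let $G$ be the $y$-adic limit. The coefficient of $y^j$ in $E_iG$ equals that in $E_iG_j$, so it lies in $b^{-j}\Lambda_i$. Take $F=p^{-N}G$.
\end{proof}

\begin{theo}\label{t:normal}
Under the assumptions of this subsection, every small $V$ is solvable.
\end{theo}

\begin{proof}
Take $H$ as in Lemma \ref{l:model}, and view it as a finite projective $B$-module. The ring $R$ is coherent, so $T_R$ is finitely generated. By smallness there is a nonzero $\varepsilon\in\fm$ such that, for $w$ in a finite generating set of $T_R$, the characteristic polynomial of $\theta(w)/\varepsilon$ on $H$ has power-bounded coefficients. These coefficients are integral over $R$. Hence
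\[
\Lambda_0=R[\theta(w)/\varepsilon:w\in T_R]\subseteq\End_B(H)
\]
is a finite commutative $R$-algebra.

Let $\Lambda\subseteq\Lambda_0\otimes_R\Frac R$ be its double dual over $R$. It lies in $\End_B(H)$, because that module is reflexive over $B$. It is a ring, because any element that multiplies $\Lambda_0$ into $\Lambda$ also multiplies $\Lambda$ into $\Lambda$. It is the dual of a finitely presented module, so Lemma \ref{l:glue} applies to it.

Put $\sigma^{(i)}=s^{g_i}/g_i$, a section of $J$ over $R[1/g_i]$, with columns $\sigma^{(i)}_j$. For $1\le j\le r$, put
\[
E_{i,j}(y)=\exp\bigl(\pi\varepsilon^{-1}\theta(\sigma^{(i)}_j-s_j)\,y\bigr)\in1+y\Lambda_i\ip[[y]].
\]
We have $\sigma^{(1)}_j-\sigma^{(2)}_j\in T_R[1/g_1g_2]$ and $\pi^k/k!\in O$. So $E_{1,j}/E_{2,j}\in\Lambda_{12}[[y]]$. Choose $b\in\fm$ with $|\varepsilon|<|b|$, and let $F_j$ be the series given by Lemma \ref{l:glue}. Define
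\[
\Phi(h)=\exp\bigl(\theta(h-sJh)\bigr)\prod_{j=1}^rF_j\bigl(\varepsilon\pi^{-1}(Jh)_j\bigr)\in\Lambda\ip[[h_1,\dots,h_n]].
\]
Then $\Phi(0)=1$. For $w\in T_B$ we have $Jw=0$, and hence $\partial_w\Phi=\theta(w)\Phi$.

It remains to prove convergence. For $i=1,2$ we can rewrite
\[
\Phi(b\pi\varepsilon^{-1}h)=\exp\bigl(b\pi\varepsilon^{-1}\theta(h-\sigma^{(i)}Jh)\bigr)\prod_{j=1}^r(E_{i,j}F_j)\bigl(b(Jh)_j\bigr).
\]
The right-hand side lies in $p^{-N}\Lambda_i[[h]]$ for some $N$. Since $\Lambda_1\cap\Lambda_2=\Lambda$, it lies in $p^{-N}\Lambda[[h]]$. So the coefficient of $h^{[\alpha]}$ in $\Phi$ lies in
\[
\frac{\alpha!}{\pi^{|\alpha|}}\Bigl(\frac{\varepsilon}{b}\Bigr)^{|\alpha|}p^{-N}\Lambda .
\]
The first factor grows polynomially and the second decays exponentially, so these coefficients tend to zero. Thus $\Phi v$ is a solution with initial value $v$, for every $v\in H\otimes_{B_m}B_\infty=V$. Here $\Lambda$ acts $B_m$-linearly on $H$, since $\Lambda_0$ does.
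\end{proof}

\subsection{Sharpness}

We return to an arbitrary chart.

\begin{theo}\label{t:sharp}
If $c<\infty$, there is a crystal $M$ such that $H^c(\Gamma,M)\to H^c(\Gamma,M\otimes_\cD B_\infty)$ is not surjective. If $c=1$, there is a small $v$-vector bundle that does not come from a crystal.
\end{theo}

\begin{proof}
Choose $g_1,\dots,g_c\in\fj$ regular on $R_\bk$, and put $W=B/(g_1,\dots,g_c)$.

\emph{Step 1: there is $\nu\in W^r$ with $|\nu|_{\sup}>1>|J^{\mathsf T}\nu|_{\sup}$.}
The ring $R/(g)$ is $p$-torsion-free, and the ring $W^\circ$ of power-bounded elements is an integral extension of it. A component of codimension $c$ of the singular locus is an irreducible component of $\Spec R_\bk/(g)$. By lying over and incomparability, the reduced ring $\widetilde W=W^\circ/W^{\circ\circ}$ has a minimal prime containing the image of $\fj$. The localization at this prime is a field over which $J$ has rank less than $r$. So $J^{\mathsf T}:\widetilde W^r\to\widetilde W^n$ has a nonzero kernel. Lift a nonzero element of the kernel, and multiply it by a scalar of absolute value slightly greater than $1$.

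\emph{Step 2: the crystal.}
Put $\eta=J^{\mathsf T}\nu$, and choose a nonzero $\varepsilon\in\fm$ with $\eta_i/\varepsilon\in W^\circ$ for all $i$. Choose monic polynomials $q_i$ over $R$ with $q_i(\eta_i/\varepsilon)=0$. The algebra
\[
\Lambda=R[z_1,\dots,z_n]/(q_1(z_1),\dots,q_n(z_n))
\]
is finite free over $R$. It has a homomorphism $e:\Lambda\to W$ with $e(z_i)=\eta_i/\varepsilon$. Let
\[
M=\Hom_R(\Lambda,\cD),\qquad(\nabla_i\phi)(a)=\nabla_i(\phi(a))+\varepsilon\,\phi(z_ia).
\]
These operators commute and are topologically nilpotent, so $M$ is a crystal. Put $V=M\otimes_\cD B_\infty$. We regard $e$ as an element of $M\otimes_BW$. It satisfies $\nabla_ie=\eta_ie$, and hence $\gamma e=\exp(\pi\gamma\cdot\eta)e$.

\emph{Step 3: failure in degree $c$.}
Suppose that the map on $H^c$ is surjective. By Theorem \ref{t:coh}, the comparison is then bijective in degrees at most $c$. The sequence $g_1,\dots,g_c$ is regular on the projective Banach modules $M$ and $V$. Applying the five lemma $c$ times gives
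\begin{equation}\label{eq:inv}
(M\otimes_BW)^\Gamma=(V\otimes_BW)^\Gamma .
\end{equation}
For $\tau'\in\bigcup_kB_k^r$ close to $\tau$, put $b=\exp(-\nu\cdot(\tau-\tau'))\in(B_\infty\otimes_BW)^\times$. By \eqref{eq:tau}, the vector $be$ is fixed by an open subgroup of $\Gamma$. Apply $(*)$ to the module $(B_\infty\otimes_BW)e$. We get $b=\sum_\mu x^\mu b_\mu$, with each $b_\mu e$ invariant.

By \eqref{eq:inv}, $b_\mu e$ is the image of a horizontal element $\phi_\mu\in M\otimes_BW$. Put $a_\mu=\phi_\mu(1)\in\cD\otimes_BW$, so that $\iota(a_\mu)=b_\mu$. By Lemma \ref{l:identity}(1) we have $\phi_\mu=a_\mu e$. Hence $\nabla_ia_\mu=-\eta_ia_\mu$, and so
\[
\nabla_{s_j}a_\mu=-\nu_ja_\mu\qquad(1\le j\le r).
\]
Choose a point $x:W\to\bC$ and an index $j$ with $|\nu_j(x)|>1$. Choose a point $x':B_\infty\to\bC$ above $x$. By Lemma \ref{l:disc}, the fibre of $\cD$ at $x$ is $\bC\langle u\rangle_\pd$. On it, $\nabla_{s_j}=\partial/\partial u_j$ has norm at most $1$. So $a_\mu$ vanishes in this fibre, and $b_\mu(x')=0$ for all $\mu$. This contradicts the fact that $b$ is a unit.

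\emph{Step 4: the case $c=1$.}
Take a class in $H^1(\Gamma,V)$ that does not come from $H^1(\Gamma,M)$. It defines an extension $0\to V\to V'\to B_\infty\to0$, and $V'$ is small because $V$ and $B_\infty$ are. Suppose that $V'$ comes from a crystal $M'$. The functor $\Res$ is fully faithful, by Theorem \ref{t:coh} applied to internal Homs. So $V'\to B_\infty$ comes from a map $M'\to\cD$, which is surjective by Lemma \ref{l:identity}(2). Its kernel is a crystal with restriction $V$, and is therefore $M$. The class then comes from $H^1(\Gamma,M)$, a contradiction.
\end{proof}

\begin{rmk}
The Sen operators of $V'$ and $V\oplus B_\infty$ have the same characteristic polynomials, and only the second bundle comes from a crystal. So for $c=1$, no condition on the image under the Hitchin morphism can replace solvability.
\end{rmk}

\section{Prismatic non-abelian Hodge theory}

\subsection{Syntomic formal schemes}\label{ss:global}

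\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:main}]
The invariant $c$ can only increase on passing to an open subset. Both cohomology theories satisfy Zariski descent on $\fX$. By Lemma \ref{l:group} and Theorem \ref{t:coh}, the cone of the comparison lies in degrees at least $c$ on every chart. The same therefore holds on $\fX$. By Proposition \ref{p:gen}, $\Res_\fX\cE$ is solvable, hence small, on every chart. This proves (1).

Let $c\ge1$. Applying (1) in degree $0$ to internal Homs shows that $\Res$ is fully faithful on every open subset. Crystals and $v$-vector bundles both form Zariski stacks. So membership in the essential image can be checked on a covering by charts, and (2) follows from Theorem \ref{t:image}.

If $c\ge2$, the special fibre is normal. Then $\fX$ is covered by charts whose special fibre is integral, and (3) follows from (2) and Theorem \ref{t:normal}.

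For (4), apply Theorem \ref{t:sharp} to a chart that meets a component of codimension $c$ of the singular locus. When $c=0$, part (4) says that $\Res_\fU$ is not full. The corollary follows.
\end{proof}

\subsection{Semistable algebras}\label{ss:sst}

\begin{proof}[Proof of Theorem \ref{t:sst}]
Here $c=1$, so the essential image consists of the solvable bundles. Let $\lambda_1,\dots,\lambda_d$ be the forms $\dif\log y_1,\dots,\dif\log y_q,\dif y_{q+1},\dots,\dif y_d$. They form a basis of $\Omega_X$. Work on a chart $\Spf R\subseteq\fX$. The dual basis $w_1,\dots,w_d$ lies in $T_R$. Each $\varpi\lambda_k$ lies in $\cOm_{R/O}$, so $\varpi\lambda_k=\sum_iG_{ki}\,\dif\log x_i$ with $G_{ki}\in R$.

Suppose that $|a|\le|\varpi|$ and that $V$ is $a$-small. Then the commuting operators $\varpi^{-1}\theta(w_k)$ are topologically nilpotent. For $v\in V$, the series
\[
\exp\Bigl(\sum_k\varpi^{-1}\theta(w_k)(Gh)_k\Bigr)v
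\]
is a solution with initial value $v$. So $V$ is solvable.

Now suppose that $|a|>|\varpi|$, and choose $\kappa\in O$ with $|\varpi|<|\kappa|<|a|$. The Kummer torsor of $y_0$ and the character $\gamma\mapsto\exp(\pi\kappa\gamma)$ of $\Z_p$ define a $v$-line bundle $\mathcal L$ with $\theta=\kappa\,\dif\log y_0$. The form $\dif\log y_0$ is regular on the smooth locus of $\fX$, which is dense in the reduced special fibre. So $\dif\log y_0(w)\in R$ for all $w\in T_R$, and $\mathcal L$ is $a$-small. We claim that $\mathcal L$ does not come from a crystal.

\'Etale maps are open and $\fX$ is not smooth. So there is a closed point at which exactly two of $y_0,\dots,y_q$ vanish, and we may assume that the variables were numbered so that these are $y_0$ and $y_1$. Take a chart around this point, and suppose that $\mathcal L$ is solvable on it. Use the generators $\dif y_0,\dots,\dif y_d$ in Definition \ref{d:solv}. As in the proof of Theorem \ref{t:image}, we get a scalar solution with initial value $1$. Apply a retraction $B_\infty\to B$, and set $h_2=\dots=h_d=0$. The equation for the vector field $y_0\partial/\partial y_0-y_1\partial/\partial y_1$ gives $\Phi\in B\langle h_0,h_1\rangle_\pd$ with
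\[
\Phi(0)=1,\qquad y_0\frac{\partial\Phi}{\partial h_0}-y_1\frac{\partial\Phi}{\partial h_1}=\kappa\Phi .
\]
Fixing the values of $y_2,\dots,y_d$ cuts out, in the tube of our point, an open annulus
\[
y_0y_1=\varpi',\qquad|y_0|,|y_1|<1,\qquad\text{where }|\varpi'|=|\varpi|.
\]
Restrict $\Phi$ to this annulus, and put $F(z)=\Phi(0,z/y_0)$ and $\widetilde F(z)=\Phi(z/y_1,0)$. The differential equation gives $\Phi=e^{\kappa h_0/y_0}F(y_1h_0+y_0h_1)$. Hence
\[
\widetilde F(z)=e^{\kappa z/\varpi'}F(z).
\]
Expand every coefficient as a Laurent series in $y_0$, and take constant terms. This yields $F_0,\widetilde F_0\in1+z\bC[[z]]$ satisfying the same identity. For $k\geq0$, the coefficients of $y_0^k$ and of $y_1^k$ in a function on the annulus are bounded by its supremum norm. So $F_0$ and $\widetilde F_0$ lie in $\bC\langle z\rangle_\pd$, and they converge on the disc $|z|\le|\pi|$.

Thus $E=\widetilde F_0/F_0$ is meromorphic on this disc and satisfies $E'=(\kappa/\varpi')E$. It has no poles, since differentiation would raise their order. Therefore $e^{\kappa z/\varpi'}$ converges on $|z|\le|\pi|$. But its radius of convergence is $|\pi\varpi/\kappa|<|\pi|$, a contradiction.
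\end{proof}

\subsection{Geometric valuation rings}\label{ss:val}

Let $R=\cK^+$ be a geometric valuation ring, and let $S=A\langle X_t:t\in R\rangle$ with $\delta(X_t)=0$. Map $S$ onto $R$ by $X_t\mapsto t$. Put
\[
D=\Prism_{R/S},\qquad\cD=\ov D\ip,\qquad\Omega=\cOm_{R/O},\qquad\Omega_S=R\ctimes_{\ov S}\cOm_{\ov S/O}.
\]
We use the following facts from \cite{QY}.
\begin{enumerate}[label=(\alph*)]
\item (Corollary 7.2, which is due to Bouis, and Theorem 7.3.) There is an exact sequence $0\to\cN\to\Omega_S\to\Omega\to0$ of $p$-complete, $p$-completely flat modules. For every $l\ge1$ there are $t_1,\dots,t_d\in R$ such that the $\dif t_i$ form a basis of $\Omega\ip$ and $p^{1/l}\Omega\subseteq\bigoplus_iR\,\dif t_i$.
\item (Proposition 6.12.) The derivation $\dif$ of $\ov D$ takes values in $\ov D\ctimes\cN$. The functor $H\mapsto(H\otimes_\cK\cD,1\otimes\dif)$ is an equivalence from finite-dimensional $\cK$-vector spaces to finite projective $\cD$-modules with a topologically nilpotent integrable $\cN$-valued connection.
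\item (Proposition 5.30 and Theorem 6.13.) Let $t_i$ be as in (a), and let $0\ne a\in O$. Let $\theta_i$ be commuting endomorphisms of such an $H$, with each $\theta_i/a$ topologically nilpotent. Then the crystal $(H\otimes_\cK\cD,\ 1\otimes\dif+\sum_i\theta_i\otimes\dif X_{t_i})$ is $a$-small.
\item (Theorem 7.10.) The functor $\Res$ restricts to an equivalence from the crystals that are $a$-small for some $|a|<1$ onto the representations described in Theorem \ref{t:val}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:val}]
Let $(M,\nabla:M\to M\ctimes\Omega_S)$ be a crystal, and let $M^+\subseteq M$ be an open bounded $\ov D$-submodule. Let $\theta:M\to M\ctimes\Omega$ be the composite of $\nabla$ with the projection. By (b), $\theta$ is $\cD$-linear.

The iterates $\theta^k:M\to M\ctimes\Omega^{\ctimes k}$ tend to zero pointwise. They are $\cD$-linear and $M$ is finitely generated, so they tend to zero uniformly on $M^+$. Fix $k\ge1$ such that
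\[
\theta^k(M^+)\subseteq pM^+\ctimes\Omega^{\ctimes k}.
\]
Put $a=p^{1/(3k)}$, choose $t_1,\dots,t_d$ as in (a) for $l=3k$, and write $\theta=\sum_i\theta_i\otimes\dif t_i$. The coordinate functionals map $\Omega$ into $a^{-1}R$. So for $|\alpha|=k$ we have
\[
\prod_i(\theta_i/a)^{\alpha_i}M^+\subseteq pa^{-2k}M^+=p^{1/3}M^+ .
\]
Hence the $\theta_i/a$ are topologically nilpotent. Each $\theta_i$ is the contraction of $\nabla$ with a continuous functional on $\Omega_S$. By integrability, the $\theta_i$ commute with each other and with $\nabla$.

It follows that
\[
\nabla'=\nabla-\sum_i\theta_i\otimes\dif X_{t_i}
\]
is an integrable connection. It is topologically nilpotent, because its Taylor series is the product of that of $\nabla$ with $\exp(-\sum_i\theta_i\otimes\dif X_{t_i})$. Its projection to $M\ctimes\Omega$ vanishes, so it takes values in $M\ctimes\cN$. Since $\Omega$ is $p$-completely flat, each map
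\[
M^+\ctimes\cN^{\ctimes j}\to M^+\ctimes\Omega_S^{\ctimes j}
\]
is injective with $p$-torsion-free cokernel. So $\nabla'$ is also integrable and topologically nilpotent as an $\cN$-valued connection.

By (b), $(M,\nabla')=(H\otimes_\cK\cD,1\otimes\dif)$ for some $H$. The $\theta_i$ are endomorphisms of $(M,\nabla')$, so they come from endomorphisms of $H$. Now (c) shows that $(M,\nabla)$ is $a$-small. The remaining assertions follow from (d).
\end{proof}

\begin{thebibliography}{AHLB2}

\bibitem[AHLB1]{AHLB1} J.~Ansch\"utz, B.~Heuer and A.-C.~Le Bras, \emph{Hodge--Tate stacks and non-abelian $p$-adic Hodge theory of $v$-perfect complexes on rigid spaces}, arXiv:2302.12747.

\bibitem[AHLB2]{AHLB2} J.~Ansch\"utz, B.~Heuer and A.-C.~Le Bras, \emph{The small $p$-adic Simpson correspondence in terms of moduli spaces}, arXiv:2312.07554.

\bibitem[BC]{BC} L.~Berger and P.~Colmez, \emph{Th\'eorie de Sen et vecteurs localement analytiques}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

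\bibitem[BL1]{BL1} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BL2]{BL2} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem[Fa]{Fa} G.~Faltings, \emph{A $p$-adic Simpson correspondence}, Adv. Math. 198 (2005).

\bibitem[Ki]{Ki} R.~Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES 33 (1967).

\bibitem[MW]{MW} Y.~Min and Y.~Wang, \emph{$p$-adic Simpson correspondence via prismatic crystals}, arXiv:2201.08030.

\bibitem[Og]{Og} A.~Ogus, \emph{Crystalline prisms: reflections and diffractions, present and past}, arXiv:2204.06621.

\bibitem[Pan]{Pan} L.~Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi 10 (2022).

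\bibitem[QY]{QY} X.~Qu and J.~Yu, \emph{Rational Hodge--Tate prismatic crystals of quasi-l.c.i algebras and non-abelian $p$-adic Hodge theory}, arXiv:2511.03458.

\bibitem[RC]{RC} J.~E.~Rodr\'iguez Camargo, \emph{Geometric Sen theory over rigid analytic spaces}, arXiv:2205.02016.

\bibitem[Sch]{Sch} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).

\bibitem[SW]{SW} M.~Sheng and Y.~Wang, \emph{The small $p$-adic Simpson correspondence in the semi-stable reduction case}, arXiv:2410.09685.

\bibitem[Ti]{Ti} Y.~Tian, \emph{Finiteness and duality for the cohomology of prismatic crystals}, arXiv:2109.00801.

\bibitem[Ts]{Ts} T.~Tsuji, \emph{Prismatic crystals and $q$-Higgs fields}, arXiv:2403.11676.

\bibitem[Za]{Za} B.~Zavyalov, \emph{Almost coherent modules and almost coherent sheaves}, arXiv:2110.10773.

\end{thebibliography}

\end{document}
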